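\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathbb B}
\newcommand{\io}{\int_\Omega}
\newcommand{\wo}{W^{1,p}_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title[Hardy-type first order terms and the duality exponent]{Gradient estimates for nonlinear elliptic equations with Hardy-type first order terms, and the duality exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non coercive problems, convection term, drift term, Hardy inequality, Lorentz spaces, grand Lebesgue spaces.}
\subjclass[2020]{35J25, 35J60, 35B65}

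\begin{document}

\begin{abstract}
We prove existence and Lorentz estimates for $p$-Laplace type Dirichlet problems with a convection term, a drift term, or both, for all $1<p<N$ and data in $L^{m,q}$, $1<m<N/p$. The case $m=1$ is included when there is no drift. The coefficients need only satisfy Hardy-type inequalities, one-sided for the convection, with a sharp bound on the constants. We also settle the borderline case $m=(p^*)'$. The expected estimate $|\nabla u|^{p-1}\in L^{p',q}$ holds on all bounded domains if and only if $q=p'$, and we find its optimal replacement for every other $q$. For coefficients in Marcinkiewicz spaces it holds for all $q$ in the interior, and up to the boundary if the domain supports Hardy's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and model problems}

We study how the summability of the datum determines that of the gradient in non coercive Dirichlet problems. This introduction describes the linear model, and Section \ref{main} contains the nonlinear statements. Let $\Omega\subset\R^N$, $N>2$, be bounded and open, and consider
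\begin{equation}\label{model}
\begin{cases}
-\dive(A(x)\nabla u)=-\dive(uE(x))+B(x)\cdot\nabla u+f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $A$ is a bounded measurable matrix with $A(x)\xi\cdot\xi\ge\alpha|\xi|^2$. We call $E$ the \emph{convection} and $B$ the \emph{drift}.

A single field in $L^N$ requires no smallness condition \cite{DP,B09}. In the Marcinkiewicz space $M^N$ its size does matter \cite{BO,FGMZ}. Our starting point is the following theorem of Buccheri. Here a bar denotes the decreasing rearrangement, $\omega_N$ is the volume of the unit ball, $m^*=\frac{Nm}{N-m}$ and $m^{**}=\frac{Nm}{N-2m}$.

\begin{teo}[\cite{Bu}]\label{old}
Let $f\in L^{m,q}(\Omega)$ with $1<m<\frac N2$, $m\neq(2^*)'$ and $0<q\le\infty$. Suppose that one of $E,B$ vanishes, and that the other is the sum of a bounded field and a field $\mathcal E$ with $\overline{\mathcal E}(s)\le b\,s^{-1/N}$, where
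\[
b<\alpha\omega_N^{1/N}\,\frac{N-2m}{m}\ \text{ for the convection},\qquad
b<\alpha\omega_N^{1/N}N\,\frac{m-1}{m}\ \text{ for the drift}.
\]
Then \eqref{model} has a solution $u\in L^{m^{**},q}(\Omega)$. Its gradient belongs to $L^{m^*,q}(\Omega)$ if $m<(2^*)'$ and to $L^2(\Omega)$ if $m>(2^*)'$.
\end{teo}

The paper \cite{Bu} also treats operators with $p$-growth. It leaves out the duality exponent $m=(p^*)'$, the range in which $\nabla u$ need not be integrable, and the simultaneous presence of $E$ and $B$. Its proof uses symmetrization, so it sees the fields only through their rearrangements.

Our first result replaces the hypotheses on rearrangements by
\begin{equation}\label{hlin}
\io\phi\,E\cdot\nabla\phi\le\kappa_E\|\nabla\phi\|_2^2+K\|\phi\|_2^2,\qquad
\|B\phi\|_2\le\kappa_B\|\nabla\phi\|_2+K\|\phi\|_2
\end{equation}
for bounded nonnegative $\phi\in W^{1,2}_0(\Omega)$.

\begin{teo}\label{lin1}
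Let $f\in L^{m,q}(\Omega)$ with $1<m<\frac N2$ and $0<q\le\infty$, and put $\sigma=m^{**}/2^*$. Let $E,B\in L^2(\Omega)^N$ satisfy \eqref{hlin} with
\[
\sigma\kappa_E+\frac{\sigma}{2\sigma-1}\,\kappa_B<\alpha,
\]
and suppose that at least one of $E$, $B$, $K$ is zero. Then \eqref{model} has an entropy solution $u\in L^{m^{**},q}(\Omega)$. Its gradient belongs to $L^{m^*,q}(\Omega)$ if $m<(2^*)'$ and to $L^2(\Omega)$ if $m>(2^*)'$.
\end{teo}

Through Hardy's inequality one recovers Theorem \ref{old} with the same constants. The new hypothesis also admits fields that are singular along subspaces, and fields with several poles, each as strong as a single pole may be. Moreover, it restricts only the negative part of $\dive E$. For linear drifts, the link between the constant in \eqref{hlin} and the admissible Lebesgue exponents goes back to the semigroup theory of Kovalenko and Semenov \cite{KS}.

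The second result concerns the missing exponent, where the natural guess is $|\nabla u|\in L^{2,q}(\Omega)$.

\begin{teo}\label{lin2}
Under the assumptions of Theorem \ref{lin1}, let $m=(2^*)'$.
\begin{itemize}
\item There is a solution whose gradient belongs to $L^2(\Omega)$ if $q\le2$, and to the space $G^{2,q/2}(\Omega)$ defined in \eqref{grand} if $q>2$.
\item Nothing better holds on general domains, even for $-\Delta u=f$. In particular the natural guess is false for every $q\ne2$.
\item If $|E|,|B|\in M^N(\Omega)$, the natural guess is true locally. It is true globally if $\Omega$ supports Hardy's inequality.
\end{itemize}
\end{teo}

Without first order terms, the estimates below the duality exponent on arbitrary domains are in \cite{AFT}. Mingione \cite{Min} reached the duality exponent in the interior. Phuc \cite{Ph} and Adimurthi and Phuc \cite{AP} obtained global estimates when the complement of $\Omega$ is uniformly $p$-thick, a condition used for global higher integrability in \cite{KK}. These Lorentz estimates at the duality exponent assume strong monotonicity. Under the hypotheses of \cite{AP}, a pure convection term could be handled at the duality exponent by estimating $u$ first and treating $uE$ as a datum. We use only coercivity and growth in the estimates, we allow a drift, and we require only Hardy's inequality. The latter follows from uniform thickness \cite{L88} and is strictly weaker, as the punctured ball shows.

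Both positive results come from testing the equation with a weight that varies slowly from one dyadic level to the next. For Theorem \ref{lin1} these are levels of $u$. For the last part of Theorem \ref{lin2} they are levels of a maximal function of $\nabla u$. There we use Lipschitz truncation in the manner of Lewis \cite{L93}, together with the idea of Koskela and Zhong \cite{KZ} that such truncations improve Hardy's inequality. The counterexamples are explicit solutions on domains perforated at the critical scale of Cioranescu and Murat \cite{CM}.

Some restriction is needed when both fields are present. As observed in \cite{Bu}, for $E=B$ problem \eqref{model} becomes $-\dive(A\nabla u)=-(\dive E)u+f$, which may be resonant. A different regime, with one field large and the other sufficiently small, is treated in \cite{DP}. Our threshold is sharp as a condition on $\kappa_E$ and $\kappa_B$. We do not claim that it is necessary for each individual pair of fields, nor do we characterize the domains on which the natural guess holds.

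\section{Main results}\label{main}

From now on $1<p<N$ and $\Omega\subset\R^N$ is bounded and open. For a measurable $v$ we set
\[
\overline v(s)=\inf\{t\ge0:|\{|v|>t\}|\le s\},\qquad\tilde v(s)=\frac1s\int_0^s\overline v(t)\,dt,
\]
and, writing $L^q_*$ for $L^q((0,|\Omega|),ds/s)$,
\[
\|v\|_{m,q}=\|s^{1/m}\,\overline v(s)\|_{L^q_*},\qquad[v]_{m,q}=\|s^{1/m}\,\tilde v(s)\|_{L^q_*}.
\]
The first quantity defines the Lorentz space $L^{m,q}(\Omega)$ for $0<m<\infty$ and $0<q\le\infty$, and $M^m=L^{m,\infty}$. The two quantities are equivalent for $m>1$. For $m=1$ the second defines the space $\mathbb L^{1,q}(\Omega)$ used in \cite{Bu}, with $\mathbb L^{1,\infty}=L^1$ and $\mathbb L^{1,1}=L\log L$. We put $G^{p,\rho}(\Omega)=L^p(\Omega)$ for $0<\rho\le1$, and
\begin{equation}\label{grand}
\|v\|_{G^{p,\rho}}^p=\Big\|\frac1{\log(e|\Omega|/s)}\int_s^{|\Omega|}\overline v(t)^p\,dt\Big\|_{L^\rho_*}\qquad\text{for }1<\rho\le\infty.
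\end{equation}
By \cite{FK}, $G^{p,\infty}$ is the grand Lebesgue space $L^{p)}$ of Iwaniec and Sbordone.

We consider
\begin{equation}\label{pb}
\begin{cases}
-\dive a(x,\nabla u)=-\dive(|u|^{p-2}uE)+|\nabla u|^{p-2}\nabla u\cdot B+f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $a$ is a Carath\'eodory function such that, for some $\alpha,\beta>0$,
\begin{equation}\label{ha}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\quad|a(x,\xi)|\le\beta|\xi|^{p-1},\quad
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')>0\ \text{ if }\xi\ne\xi'.
\end{equation}
The fields $E\in L^{p'}(\Omega)^N$ and $B\in L^p(\Omega)^N$ satisfy, for some $\kappa_E,\kappa_B,K\ge0$ and all nonnegative $\phi\in\wo(\Omega)\cap L^\infty(\Omega)$,
\begin{align}
\io\phi^{p-1}E\cdot\nabla\phi&\le\kappa_E\|\nabla\phi\|_p^p+K\|\phi\|_p^p,\label{hE}\\
\|B\phi\|_p&\le\kappa_B\|\nabla\phi\|_p+K\|\phi\|_p.\label{hB}
\end{align}
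For $1\le m<N/p$ we write
\[
m_0=(p^*)',\qquad r=\frac{(p-1)Nm}{N-pm},\qquad\sigma=\frac r{p^*},\qquad\theta=p\sigma-p+1=\frac r{m'}.
\]
Thus $\theta$ increases with $m$, vanishes at $m=1$ and equals $1$ at $m=m_0$. Our assumption on the constants is
\begin{equation}\label{thr}
\sigma^{p-1}\kappa_E+\frac\sigma\theta\,\kappa_B<\alpha,\qquad\text{and at least one of $E$, $B$, $K$ is zero.}
\end{equation}
When $B=0$ the term with $\kappa_B$ is omitted. When $m=1$ we require $B=0$.

Let $T_k$ be the truncation at height $k$. Following \cite{B6}, an \emph{entropy solution} is an a.e.\ finite function $u$ such that $T_k(u)\in\wo(\Omega)$ for all $k>0$, $|B||\nabla u|^{p-1}\in L^1(\Omega)$, and
\begin{equation}\label{entropy}
\io\big(a(x,\nabla u)-|u|^{p-2}uE\big)\cdot\nabla T_k(u-\phi)\le\io\big(|\nabla u|^{p-2}\nabla u\cdot B+f\big)T_k(u-\phi)
\end{equation}
for all $k>0$ and $\phi\in\wo(\Omega)\cap L^\infty(\Omega)$. Here $\nabla u$ is defined as $\nabla T_k(u)$ on $\{|u|<k\}$. If $\nabla u$ belongs to $L^1$ or to $L^p$, then $u$ belongs to $W^{1,1}_0$ or to $\wo$, respectively.

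\begin{teo}\label{teoA}
Let $1\le m<N/p$, $0<q\le\infty$ and $[f]_{m,q}<\infty$, and assume \eqref{ha}--\eqref{thr}. Then \eqref{pb} has an entropy solution $u$ such that
\begin{equation}\label{estu}
\|u\|_{r,(p-1)q}^{p-1}\le C[f]_{m,q}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $1\le m<m_0$, then $\|\nabla u\|_{(p-1)m^*,(p-1)q}^{p-1}\le C[f]_{m,q}$;
\item[(ii)] if $m=m_0$, then $\|\nabla u\|_{G^{p,q/p'}}^{p-1}\le C[f]_{m,q}$;
\item[(iii)] if $m_0<m<N/p$, then $\|\nabla u\|_p^{p-1}\le C[f]_{m,q}$.
\end{itemize}
The constant depends only on $N,p,m,q,\alpha,|\Omega|,\kappa_E,\kappa_B,K,\|E\|_{p'},\|B\|_p$, and every bounded weak solution obeys the same estimates. If in addition
\begin{equation}\label{abs}
\io|E|^{p'}|\phi|^p\le C_E\io|\nabla\phi|^p\qquad\forall\,\phi\in\wo(\Omega)
\end{equation}
for some $C_E$, however large, then $|E||u|^{p-1}\in L^1(\Omega)$ and $u$ solves \eqref{pb} in the sense of distributions.
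\end{teo}

We now compare this with \cite{Bu}. The Hardy--Littlewood, P\'olya--Szeg\H o and Hardy inequalities give
\begin{equation}\label{hardy0}
\overline g(s)\le b\,s^{-1/N}\quad\Longrightarrow\quad\|g\phi\|_p\le\frac{p\,b}{(N-p)\,\omega_N^{1/N}}\|\nabla\phi\|_p.
\end{equation}
A bounded summand increases $\kappa_E$ or $\kappa_B$ by an arbitrarily small amount, at the price of a larger $K$. Hence, for a single field, \eqref{thr} and \eqref{abs} hold whenever, up to a bounded summand,
\[
\overline E(s)^{\frac1{p-1}}\le b\,s^{-\frac1N},\ \ b<\alpha^{\frac1{p-1}}\omega_N^{\frac1N}\frac{N-pm}{(p-1)m},\qquad\text{or}\qquad
\overline B(s)\le b\,s^{-\frac1N},\ \ b<\alpha\omega_N^{\frac1N}\frac N{m'}.
\]
These are the hypotheses of \cite{Bu}, so Theorem \ref{teoA} contains the existence and regularity theorems of that paper. (In its arXiv version the first bound is printed for $b^{p-1}$ in place of $b$. The two agree for $p=2$, and Proposition \ref{sharp} shows that the form above is the right one.)

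The following fields are not covered by \cite{Bu}.
\begin{itemize}
\item One may add to $E$ any $E_0\in L^{p'}$ with $\dive E_0\ge0$, without changing \eqref{hE}.
\item If $|E|^{1/(p-1)}\le c\sum_{i=1}^n|x-x_i|^{-1}$ with distinct poles, a partition of unity shows that any $\kappa_E>(\frac{cp}{N-p})^{p-1}$ is allowed. In contrast, the constant $b$ above grows like $n^{1/N}$.
\item If $|E|^{1/(p-1)}\le c/\operatorname{dist}(x,\Pi)$, where $\Pi$ is an affine subspace of codimension $k\in(p,N)$, one may take $\kappa_E=(\frac{cp}{k-p})^{p-1}$. Such a field need not belong to $M^{N/(p-1)}$.
\end{itemize}
The last two examples have obvious counterparts for $B$.

The strict inequality in \eqref{thr} cannot be relaxed, however it is shared between the two fields. We write $\ball_R(x)$ for balls.

\begin{prop}\label{sharp}
Let $\Omega=\ball_1(0)$, $a(x,\xi)=\alpha|\xi|^{p-2}\xi$, $1\le m<N/p$ and $0<q\le\infty$. Suppose that $\sigma^{p-1}\kappa_E+\frac\sigma\theta\kappa_B=\alpha$, with the second term omitted and $\kappa_B=0$ if $m=1$. The fields
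\[
E=-\kappa_E\Big(\frac{N-p}p\Big)^{p-1}\frac x{|x|^p},\qquad B=-\kappa_B\,\frac{N-p}p\,\frac x{|x|^2}
\]
satisfy \eqref{hE} and \eqref{hB} with $K=0$, but there is no $C$ for which \eqref{estu} holds for all Lipschitz weak solutions.
\end{prop}

The next theorem shows that (ii) and (iii) are optimal, even without first order terms. Every function in the target space is dominated, after rearrangement, by the gradient of a solution.

\begin{teo}\label{teoB}
Let $0<q\le\infty$ and let $g\in G^{p,q/p'}(0,1)$ be nonnegative and nonincreasing. There are a bounded domain $\Omega$ and $f\in L^{m_0,q}(\Omega)$, with $f$ bounded if $q\le p'$, such that the unique entropy solution of $-\Delta_pu=f$ in $\Omega$, $u=0$ on $\partial\Omega$, satisfies
\[
\overline{|\nabla u|}\ge g\quad\text{a.e.\ in }(0,1).
\]
In particular $|\nabla u|\in L^{p,(p-1)q}(\Omega)$ can fail for every $q\ne p'$. For $q>p'$ even $|\nabla u|\in M^p(\Omega)$ can fail.
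\end{teo}

This loss is a boundary effect. We say that an open set $D$ \emph{supports Hardy's inequality} if, with $d(x)=\operatorname{dist}(x,\partial D)$,
\begin{equation}\label{hardy}
\|\phi/d\|_p\le C_H\|\nabla\phi\|_p\qquad\forall\,\phi\in\wo(D).
\end{equation}

\begin{teo}\label{teoC}
In the setting of Theorem \ref{teoA}, assume also that $|E|\in M^{N/(p-1)}(\Omega)$ and $|B|\in M^N(\Omega)$, with no restriction on these norms. Let $u$ be the solution constructed there.
\begin{itemize}
\item[(i)] There is $\delta=\delta(N,p,\alpha,\beta)>0$ such that, if $m_0\le m<m_0+\delta$, then $|\nabla u|^{p-1}\in L^{m^*,q}_{\rm loc}(\Omega)$.
\item[(ii)] If $\Omega$ satisfies \eqref{hardy}, there is $\delta=\delta(N,p,\alpha,\beta,C_H)>0$ such that the estimate of Theorem \ref{teoA}(i) holds also for $m_0\le m<m_0+\delta$. The constant now depends also on $\beta$, $C_H$ and the two Marcinkiewicz norms.
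\end{itemize}
\end{teo}

Theorems \ref{teoA} and \ref{teoC} are proved by approximation. Truncating $E$ could destroy \eqref{hE}, so we cut off the nonlinearity instead. Let $\zeta_n(t)=\min\{1,(2-t/n)_+\}$. By the Leray--Lions theorem \cite{LL} there is $u_n\in\wo(\Omega)$ such that
\begin{equation}\label{appr}
\io\big(a(x,\nabla u_n)-V_n\big)\cdot\nabla\phi=\io g_n\phi\qquad\forall\,\phi\in\wo(\Omega),
\end{equation}
where
\[
V_n=\zeta_n(|u_n|)|u_n|^{p-2}u_nE,\qquad g_n=T_n\big(|\nabla u_n|^{p-2}\nabla u_n\cdot B\big)+T_n(f).
\]
For $k\ge2n$, the test function $\phi=u_n-T_k(u_n)$ gives $\alpha\|\nabla\phi\|_p^p\le2n\|\phi\|_1$. Hence $u_n$ is bounded, by Stampacchia's lemma \cite{St}.

\section{Preliminaries}

\subsection{Background on rearrangements}\label{back}
We use the following standard facts; see \cite{BS} for rearrangements and \cite{L93} for \eqref{maxf}.

For $s\le|\Omega|$ one has $s\tilde v(s)=\sup_{|O|=s}\int_O|v|$. Consequently, for $v\in L^p(\Omega)$,
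\begin{equation}\label{tail}
\int_s^\infty\overline v^{\,p}\le\int_{\Omega\setminus O}|v|^p\qquad\text{whenever }|O|\le s.
\end{equation}
If $v_n\to v$ a.e., then $\overline v\le\liminf\overline{v}_n$. Thus all the quantities defined in Section \ref{main} are lower semicontinuous under a.e.\ convergence.

With $t_j=2^{-j}|\Omega|$, the quantity $\|v\|_{m,q}$ is equivalent to the $\ell^q$ norm of $(t_j^{1/m}\overline v(t_j))_{j\ge1}$. Likewise $[v]_{m,q}$ is equivalent to the $\ell^q$ norm of $(t_j^{1/m}\tilde v(t_j))_{j\ge0}$. For $\eps>0$, convolution with $(2^{-\eps|j|})_j$ is bounded on $\ell^\rho$ for every $0<\rho\le\infty$.

Finally, the Hardy--Littlewood maximal operator $\mathcal M$ satisfies $\overline{\mathcal Mv}\le C\tilde v$. For $w\in W^{1,p}(\R^N)$ and $x,y$ outside a null set,
\begin{equation}\label{maxf}
|w(x)-w(y)|\le C|x-y|\big(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(y)\big).
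\end{equation}

\subsection{Other useful results}
The first lemma is a version of the compactness arguments of \cite{BM,B6}.

\begin{lemma}\label{comp}
Let $u_n$ solve \eqref{appr}. Suppose that $\{T_k(u_n)\}$ is bounded in $\wo(\Omega)$ for each $k$, that $\sup_n|\{|u_n|>k\}|\to0$ as $k\to\infty$, and that $\{g_n\}$ is equi-integrable. Then, along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., where $u$ is an entropy solution of \eqref{pb}.
\end{lemma}

\begin{proof}
By Rellich's theorem and a diagonal argument, we may assume that $u_n\to u$ a.e., with $u$ finite, and that $T_k(u_n)\rightharpoonup T_k(u)$ in $\wo$ for all $k$. For each $L$, the field $V_n$ agrees on $\{|u_n|\le L\}$ with $\zeta_n(|T_Lu_n|)|T_Lu_n|^{p-2}T_Lu_n\,E$, which converges strongly in $L^{p'}$.

For $0<h<1$ take $\phi_n=T_h(u_n-T_ku)=T_h(T_{k+1}u_n-T_ku)$ in \eqref{appr}. Since $\phi_n\rightharpoonup T_h(u-T_ku)$ in $\wo$,
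\[
\limsup_n\io\big(a(x,\nabla u_n)-a(x,\nabla T_ku)\big)\cdot\nabla\phi_n\le Ch+\int_{\{k<|u|<k+h\}}|E||u|^{p-1}|\nabla u|.
\]
The right hand side tends to $0$ with $h$. The integrand on the left is nonnegative, and on $\{|u|<k,\ |u_n-u|<h\}$ it equals
\[
I_n=(a(x,\nabla u_n)-a(x,\nabla u))\cdot(\nabla u_n-\nabla u).
\]
Hence $I_n\to0$ in measure, and a.e.\ along a subsequence. At a point where $I_n\to0$, \eqref{ha} shows that $\nabla u_n$ is bounded and that its only cluster point is $\nabla u$. So $\nabla u_n\to\nabla u$ a.e., and $g_n$ converges in $L^1$ by Vitali's theorem.

Now test \eqref{appr} with $T_k(u_n-\phi)$. Fatou's lemma applies to the nonnegative function $(a(x,\nabla u_n)-a(x,\nabla\phi))\cdot\nabla T_k(u_n-\phi)$, and all the other terms converge. This gives \eqref{entropy}.
\end{proof}

The second lemma is the building block for Theorem \ref{teoB}. Fix a radial function $U_0$, equal to $1$ in $\ball_1=\ball_1(0)$ and to $0$ outside $\ball_2$, with $U_0'(t)=-c\,((t-1)(2-t))^{1/(p-1)}$ for $1<t<2$. Then $\Delta_pU_0$ is bounded in $\R^N$.

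\begin{lemma}\label{block}
There are $c_0,c,C>0$, depending only on $N$ and $p$, with the following property. Let $(\tau_i)$ be an at most countable family of radii with $\sum\tau_i^{N-p}\le c_0$. Then there are a compact set $\Sigma\subset\ball_1$ and a function $U\in\wo(\ball_2\setminus\Sigma)$ such that:
\begin{itemize}
\item $\Sigma$ consists of disjoint closed balls and, if these are infinitely many, of their single accumulation point;
\item $0\le U\le1$, and $|\Delta_pU|\le C$ in $\R^N\setminus\Sigma$;
\item $|\nabla U|\ge c/\tau_i$ on pairwise disjoint sets of measure at least $c\,\tau_i^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $R_i$ by $R_i^N=\tau_i^{N-p}$, and order these radii decreasingly. If $c_0$ is small, then $R_i\ge4\tau_i$. Fix a cube $Q\subset\ball_{1/2}$, and choose $l_i\in[3R_i,6R_i)$ among the side lengths of its dyadic subcubes. For $c_0$ small, $\sum l_i^N\le|Q|$.

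Identify the dyadic subcubes of $Q$ with the $2^N$-adic subintervals of $[0,|Q|)$, preserving measure and inclusion. Lay intervals of lengths $l_1^N\ge l_2^N\ge\dots$ end to end, starting from $0$. They are $2^N$-adic, so they correspond to non overlapping cubes, with centres $x_i$. In each generation a single cube contains all but finitely many of them. Hence, if they are infinitely many, they converge to a point $x_\infty$. Let $\Sigma$ be the closure of $\bigcup\ball_{\tau_i}(x_i)$.

Set $U=U_0$ outside $\bigcup\ball_{R_i}(x_i)$, and $U=U_i(|x-x_i|)$ in $\ball_{R_i}(x_i)$. Here $U_i=0$ on $[0,\tau_i]$ and
\[
U_i'(t)=\big(b_i\,t^{1-N}(R_i^N-t^N)\big)^{\frac1{p-1}}\quad\text{for }\tau_i<t<R_i,
\]
with $b_i$ chosen so that $U_i(R_i)=1$. Since $p<N$ and $R_i\ge4\tau_i$, the integral of $U_i'$ is comparable to $(b_iR_i^N\tau_i^{p-N})^{1/(p-1)}=b_i^{1/(p-1)}$. Thus $b_i$ is comparable to $1$.

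It follows that $U_i'\ge c/\tau_i$ on $(\tau_i,2\tau_i)$. Also $-\Delta_pU=Nb_i$ in the $i$-th annulus and $U_i'(R_i)=0$, so $\Delta_pU$ is bounded in $\R^N\setminus\Sigma$. Integrating by parts, the $p$-energy in the $i$-th annulus is $Nb_i\int U\le CR_i^N$, so $\nabla U\in L^p$. Finally, $U$ is locally Lipschitz away from $x_\infty$ and vanishes on the holes and outside $\ball_2$. Since points have zero $p$-capacity, $U\in\wo(\ball_2\setminus\Sigma)$.
\end{proof}

\section{Proof of the results}

\subsection{Arbitrary open sets}
In this subsection the assumptions of Theorem \ref{teoA} are in force, and constants depend only on the quantities listed there.

We call a nonnegative $v\in\wo(\Omega)\cap L^\infty(\Omega)$ \emph{admissible} if there is a continuous nonincreasing $\zeta:[0,\infty)\to[0,1]$, with $\zeta(0)=1$, such that
\begin{equation}\label{adm}
\alpha\io\Phi'(v)|\nabla v|^p\le\io\zeta(v)v^{p-1}\Phi'(v)E\cdot\nabla v+\io\big(|B||\nabla v|^{p-1}+|f|\big)\Phi(v)
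\end{equation}
for every nondecreasing, locally Lipschitz, piecewise $C^1$ function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$. The test function $\Phi(|u_n|)\operatorname{sign}u_n$ shows that $|u_n|$ is admissible. The same holds for the modulus of a bounded weak solution.

If $v$ is admissible for $f$, then $v/\lambda$ is admissible for $f/\lambda^{p-1}$. We may therefore assume $[f]_{m,q}\le1$, which implies $\|f\|_1\le C$. For $j\ge0$ put
\[
\mu_j=|\{v>2^j\}|,\qquad e_j=\int_{\{2^{j-1}<v\le2^j\}}|\nabla v|^p.
\]
Apply Sobolev's inequality, and \eqref{hB} with Poincar\'e's inequality, to $T_{2^j}(v)-T_{2^{j-1}}(v)$. This gives
\begin{equation}\label{layer}
2^{jp}\mu_j^{p/p^*}\le Ce_j,\qquad2^{jp}\int_{\{v>2^j\}}|B|^p\le Ce_j.
\end{equation}

Set $\gamma=\sigma+\eps/p$. By \eqref{thr} we can fix $\eps\in(0,p\sigma/2]$ so small that $\eps<\theta$ if $\theta>0$, $\eps<1-\theta$ if $\theta<1$, and
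\begin{equation}\label{eps}
\kappa:=\gamma^{p-1}\kappa_E+\frac\gamma{\theta-\eps}\,\kappa_B<\alpha.
\end{equation}
The core of the proof is the next lemma, which bounds $e_j$ and $\mu_j$ by a slowly varying sequence.

\begin{lemma}\label{key}
There is $\eta>0$ with the following property. Let $[f]_{m,q}\le1$, let $v$ be admissible, and suppose that either $K=0$, or $|\{v>k\}|\le\eta$ for some $k\ge0$. Then there is a positive sequence $(X_j)_{j\ge0}$ such that
\begin{gather}
\|X\|_{\ell^{(p-1)q}}\le C,\qquad X_0\ge\max\{1,|\Omega|^{1/r}\},\qquad2^{-\eps}\le(X_{j+1}/X_j)^{p\sigma}\le2^\eps,\label{X}\\
e_j\le2^{j(1-\theta)}X_j^{p\sigma},\qquad\mu_j\le(2^{-j}X_j)^r.\label{emu}
\end{gather}
Moreover
\begin{equation}\label{low}
\int_{\{v\le1\}}|\nabla v|^p+\io|B||\nabla v|^{p-1}\le C,\qquad\int_{\{v>2^j\}}|B||\nabla v|^{p-1}\le C2^{-j\theta}.
\end{equation}
Here $C$ may depend also on $k$.
\end{lemma}

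\begin{proof}
\textbf{Step 1. The test function.} Fix an integer $i\ge0$ and define, for $t>0$,
\[
W(t)=t^{\theta-1}\min\{2^{-i}t,\,2^it^{-1}\}^\eps,\qquad\psi(t)=tW(t)^{1/p},
\]
\[
\Phi(t)=\int_0^tW,\qquad\chi(t)=\Big(p\int_0^t\zeta(s)s^{p-1}W(s)\,ds\Big)^{1/p}.
\]
For $t\ne2^i$ we have $tW'/W=\theta-1\pm\eps$, and hence $(\psi^p)'=(p\sigma\pm\eps)t^{p-1}W$. Since $\zeta$ is nonincreasing, it follows that
\[
0<\psi'\le\gamma W^{1/p},\qquad\zeta\psi^p/\gamma\le\chi^p\le C\psi^p.
\]
From $\chi'=\zeta\,(\psi/\chi)^{p-1}W^{1/p}$ we deduce $(\chi')^p\le\gamma^{p-1}W$. If $\theta>0$, then $(tW)'\ge(\theta-\eps)W$, so that $\Phi\le\psi W^{1/p'}/(\theta-\eps)$.

The weight $W$ may be singular at $0$. However, \eqref{adm} applied with $T_h$ gives $\int_{\{v<h\}}|\nabla v|^p=O(h)$ as $h\to0$, with a constant depending on $v$. Summing over dyadic layers and using $\theta+\eps>0$, we find
\[
J^p:=\int_{\{v>0\}}W(v)|\nabla v|^p<\infty.
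\]
Therefore $\psi(v),\chi(v)\in\wo(\Omega)$. Also \eqref{adm} holds for $\Phi$: apply it to $(\Phi-\Phi(h))_+$ and let $h\to0$, using dominated convergence.

\textbf{Step 2. Absorbing the first order terms.} The convection term in \eqref{adm} equals $\io\chi(v)^{p-1}E\cdot\nabla\chi(v)$. The drift term is at most $\|B\psi(v)\|_pJ^{p-1}/(\theta-\eps)$. By \eqref{hE}, \eqref{hB} and Step 1,
\[
\alpha J^p\le\kappa J^p+CK\big(\|\psi(v)\|_p^p+\|\psi(v)\|_pJ^{p-1}\big)+\io|f|\Phi(v).
\]
If $K>0$, apply the H\"older and Sobolev inequalities to $(\psi(v)-\psi(k))_+$, which vanishes outside a set of measure at most $\eta$. We get
\[
\|\psi(v)\|_p\le|\Omega|^{1/p}\psi(k)+C\eta^{1/N}J,\qquad\psi(k)^p\le k^{p\gamma}2^{-\eps i}.
\]
By \eqref{eps} and Young's inequality we can fix $\eta$, independently of $k$ and $i$, so that
\[
J^p\le C2^{-\eps i}+C\io|f|\Phi(v).
\]
Let $I(s)=\int_0^s\overline f$. Write $\io|f|\Phi(v)=\int_0^\infty W(t)\int_{\{v>t\}}|f|\,dx\,dt$, and split the outer integral at $t=1,2,4,\dots$. This gives
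\begin{equation}\label{up}
J^p\le C2^{-\eps i}+C\sum_{j\ge0}2^{-\eps|i-j|}\,2^{j\theta}I(\mu_j).
\end{equation}
On the other hand, by \eqref{layer},
\begin{equation}\label{down}
\sum_{j\ge0}2^{-\eps|i-j|}\big(2^{j(\theta-1)}e_j+2^{jp\sigma}\mu_j^{p/p^*}\big)\le CJ^p.
\end{equation}
For $\nu>0$ define
\[
z_j=\sup_{0\le s\le|\Omega|}\big(2^{j\theta}I(s)-2\nu\,2^{jp\sigma}s^{p/p^*}\big)\ge0.
\]
Insert $2^{j\theta}I(\mu_j)\le z_j+2\nu\,2^{jp\sigma}\mu_j^{p/p^*}$ into \eqref{up}. For $\nu$ small and fixed, \eqref{down} lets us absorb the last term. Keeping only the term $j=i$ in \eqref{down}, we obtain \eqref{emu} with
\[
X_i^{p\sigma}=C_1\Big(2^{-\eps i}+\sum_{j\ge0}2^{-\eps|i-j|}z_j\Big)
\]
and $C_1$ large. The last two properties in \eqref{X} are then clear.

\textbf{Step 3. Summability of $X$.} It suffices to show that $\|z\|_{\ell^\rho}\le C$, where $\rho=\frac{(p-1)q}{p\sigma}$. Let $t_l=2^{-l}|\Omega|$ and $F_l=t_l^{-1/m'}I(t_l)$, so that $\|F\|_{\ell^q}\le C$. Put $x_{jl}=2^jt_l^{1/r}$. For $t_{l+1}<s\le t_l$, the expression defining $z_j$ is at most $x_{jl}^\theta(F_l-\nu x_{jl}^{p-1})$. Hence
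\[
z_j\le\sup\{x_{jl}^\theta F_l:\ l\ge0,\ \nu x_{jl}^{p-1}\le F_l\},
\]
with $\sup\emptyset=0$.

Suppose $\theta>0$. Then $z_j\le C\sup_lF_l^{p\sigma/(p-1)}$, which settles the case $q=\infty$. For $q<\infty$ and fixed $l$, the sum of $(x_{jl}^\theta F_l)^\rho$ over the allowed $j$ is geometric, and is at most $CF_l^{\rho p\sigma/(p-1)}=CF_l^q$. Summing over $l$ proves the claim.

Suppose $\theta=0$. Then $\rho=q$, and $F_l=I(t_l)$ is bounded and nonincreasing in $l$. The constraint forces $l\ge rj-C$. So $z_j\le F_{l(j)}$, where $l(j)$ is the least nonnegative integer not smaller than $rj-C$. Each value of $l(j)$ occurs a bounded number of times, and the claim follows.

\textbf{Step 4. Proof of \eqref{low}.} By \eqref{layer} and \eqref{emu},
\[
\int_{\{2^j<v\le2^{j+1}\}}|B||\nabla v|^{p-1}\le C2^{-j}e_j^{1/p}e_{j+1}^{1/p'}\le C2^{-j\theta}.
\]
Since $\theta>0$ whenever $B\ne0$, summing gives the second estimate. Now use $T_1$ in \eqref{adm}. With $y=\int_{\{v\le1\}}|\nabla v|^p$ we get $\alpha y\le\|E\|_{p'}y^{1/p}+\|B\|_py^{1/p'}+C$. The first estimate follows.
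\end{proof}

When $K>0$ we need a level $k$ that does not depend on $v$. We use the logarithmic estimate of \cite{B09} for the convection, and a variant of the test function in \cite[Theorem 8.16]{GT} for the drift.

\begin{lemma}\label{level}
Let $[f]_{m,q}\le1$, and suppose that $B=0$ or $E=0$. There is $k_0$ such that $|\{v>k_0\}|\le\eta$ for every admissible $v$.
\end{lemma}

\begin{proof}
If $B=0$, take $\Phi(t)=\int_0^t(1+s)^{-p}ds$. For $w=\log(1+v)$ we find $\alpha\|\nabla w\|_p^p\le\|E\|_{p'}\|\nabla w\|_p+C$. The Poincar\'e and Chebyshev inequalities give the claim.

If $E=0$, let $k=\overline v(\eta)$, which we may assume to be positive. Then $|\{v>k\}|\le\eta\le|\{v\ge k\}|$. Since $E=0$, the function $(v-k)_+$ is admissible, and Lemma \ref{key} applies to it with level $0$. Therefore $\int_{\{v>k\}}|B||\nabla v|^{p-1}\le C$, with $C$ independent of $k$. Now take
\[
\Phi(t)=(k+1-T_kt)^{1-p}-(k+1)^{1-p}\in[0,1],\qquad w=\log\frac{k+1}{k+1-T_kv}\in\wo(\Omega).
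\]
Then \eqref{adm} yields $\alpha(p-1)\|\nabla w\|_p^p\le\|B\|_p\|\nabla w\|_p^{p-1}+C$. Hence $\eta^{1/p}\log(k+1)\le\|w\|_p\le C$.
\end{proof}

\begin{lemma}\label{lor}
Every admissible $v$ satisfies \eqref{estu} and the estimates (i)--(iii) of Theorem \ref{teoA}. If $m\ge m_0$, then also $\|\nabla v\|_t^{p-1}\le C_t[f]_{m,q}$ for every $1\le t<p$.
\end{lemma}

\begin{proof}
Let $[f]_{m,q}\le1$. By \eqref{thr} and Lemma \ref{level}, Lemma \ref{key} applies with uniform constants. Set $s_j=(2^{-j}X_j)^r$. Then $s_0\ge|\Omega|$ and $2^{-3r/2}\le s_{j+1}/s_j\le2^{-r/2}$. Since $\mu_j\le s_j$, we have $s_j^{1/r}\overline v(s_j)\le X_j$. Together with \eqref{X}, this proves \eqref{estu}.

By \eqref{tail}, \eqref{emu} and \eqref{low},
\begin{equation}\label{grad}
s_j\overline{|\nabla v|}(2s_j)^p\le\int_{s_j}^\infty\overline{|\nabla v|}^{\,p}\le\int_{\{v\le2^j\}}|\nabla v|^p\le C\sum_{l=0}^j2^{l(1-\theta)}X_l^{p\sigma}.
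\end{equation}

If $\theta<1$, then $\eps<1-\theta$, and the last sum is at most $C2^{j(1-\theta)}X_j^{p\sigma}=CX_j^ps_j^{-(1-\theta)/r}$. Since
\[
\frac1p\Big(1+\frac{1-\theta}r\Big)=\frac1p\Big(\frac1m+\frac1r\Big)=\frac1{(p-1)m^*},
\]
we obtain $s_j^{1/((p-1)m^*)}\overline{|\nabla v|}(2s_j)\le CX_j$. This proves (i).

If $\theta>1$, the sum in \eqref{grad} is bounded, which proves (iii).

If $\theta=1$, then $\sigma=1$ and $(X_l^p)$ is bounded in $\ell^{q/p'}$. For $q\le p'$ the sum is again bounded. For $q>p'$, choose $C_2\ge|\Omega|$ with $s_j\le C_22^{-jp^*}$. Given $s<|\Omega|$, let $j$ be the least integer with $C_22^{-jp^*}\le s$. Then $j+1\le C\log(e|\Omega|/s)$, so that
\[
\frac1{\log(e|\Omega|/s)}\int_s^{|\Omega|}\overline{|\nabla v|}^{\,p}\le\frac C{j+1}\sum_{l=0}^jX_l^p.
\]
Each $j$ corresponds to a set of $ds/s$-measure at most $p^*\log2$. Hardy's inequality in $\ell^{q/p'}$ now proves (ii).

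Finally, for $\theta\ge1$ the right hand side of \eqref{grad} is at most $C(j+1)$. Since $s_j$ decays geometrically, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
By Lemma \ref{lor}, the estimates hold for all bounded weak solutions, and for $u_n$ uniformly in $n$. By \eqref{emu} and \eqref{low}, $\{T_k(u_n)\}$ is bounded in $\wo(\Omega)$. For measurable $O\subset\Omega$,
\[
\int_O|B||\nabla u_n|^{p-1}\le C2^{-j\theta}+\|B\|_{L^p(O)}\|\nabla T_{2^j}(u_n)\|_p^{p-1}.
\]
Since $\theta>0$ unless $B=0$, the sequence $\{g_n\}$ is equi-integrable. Lemma \ref{comp} provides an entropy solution $u$, and the estimates pass to $u$ by lower semicontinuity.

In all cases $|\nabla u_n|^{p-1}$ is bounded in some $L^t$ with $t>1$. Hence $a(x,\nabla u_n)\to a(x,\nabla u)$ in $L^1$. Assume now \eqref{abs}. As in \eqref{layer}, $2^{jp}\int_{\{|u_n|>2^j\}}|E|^{p'}\le Ce_j$, and so
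\[
\int_{\{2^j<|u_n|\le2^{j+1}\}}|V_n|\le Ce_j^{1/p'}\mu_j^{1/p}\le C2^{j(p-1-r)/p}.
\]
Since $r>p-1$, the sequence $\{V_n\}$ is equi-integrable and converges to $|u|^{p-2}uE$ in $L^1$. We can therefore pass to the limit in \eqref{appr} for every $\phi\in C^1_c(\Omega)$.
\end{proof}

\begin{rem}
The alternative in \eqref{thr} was used only to control the level $k$. Without it, Lemma \ref{key} and scaling still give all the estimates for bounded weak solutions, with $[f]_{m,q}$ replaced by $[f]_{m,q}+\overline u(\eta)^{p-1}$.
\end{rem}

\subsection{The duality exponent under Hardy's inequality}
The next lemma bounds the gradient in terms of the solution and the datum. It requires neither monotonicity nor smallness.

\begin{lemma}\label{lip}
Let $D$ be a bounded open set satisfying \eqref{hardy}, and let $\alpha',\beta'>0$. There is $\delta=\delta(N,p,\alpha',\beta',C_H)>0$ with the following property. Let $w\in\wo(D)$, $A\in L^{p'}(D)^N$ and $g=-\dive A\in L^1(D)$ satisfy
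\begin{gather*}
A\cdot\nabla w\ge\alpha'|\nabla w|^p-(bz)^p,\qquad|A|\le\beta'|\nabla w|^{p-1}+(bz)^{p-1},\\
|g|\le b|\nabla w|^{p-1}+|f_0|,\qquad|w|\le z,
\end{gather*}
where $z\in L^\infty(D)$ and $0\le b\in M^N(D)$. Then, for $|m-m_0|<\delta$ and $0<q\le\infty$,
\[
\|\nabla w\|_{(p-1)m^*,(p-1)q}\le C'\big(\|z\|_{r,(p-1)q}+[f_0]_{m,q}^{1/(p-1)}\big),
\]
where $C'$ depends only on $N,p,m,q,\alpha',\beta',C_H$ and $\|b\|_{N,\infty}$.
\end{lemma}

\begin{proof}
We may assume $[f_0]_{m,q}<\infty$. Let $0<\eps\le\min\{\frac1{4p^*},\frac1{2p'}\}$ be a new parameter, to be fixed below. Constants $C$ depend only on $N,p,\alpha',\beta',C_H$. Constants $C'$ may depend also on $\eps$ and $\|b\|_{N,\infty}$.

\textbf{Step 1. Truncations.} Extend $w$ by zero, and set, in $D$,
\[
h=|\nabla w|+|w|/d,\qquad H=\mathcal M|\nabla w|+|w|/d.
\]
Then $h\le H\le2\mathcal Mh$ a.e., and $H\in L^p(D)$. Let $t_j=2^{-j}|D|$ and, for $j\ge1$,
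\[
\lambda_j=\overline H(t_j),\qquad k_j=\overline z(t_j),\qquad Z_j=\{H>\lambda_j\}\cup\{z>k_j\}.
\]
For $j\le0$ put $Z_j=D$ and $\lambda_j=k_j=0$. The sets $Z_j$ decrease and $|Z_j|\le2t_j$. Hence the sets $S_l=Z_l\setminus Z_{l+1}$, $l\ge0$, partition $D$ up to a null set.

By \eqref{maxf}, the function equal to $w$ on $D\setminus Z_j$ and to $0$ outside $D$ is $C\lambda_j$-Lipschitz, after a null set is discarded. Extend it to $\R^N$ with the same Lipschitz constant, and truncate at height $k_j$. We obtain $\phi_j\in\wo(D)$ such that, a.e.,
\[
\phi_j=w\ \text{ and }\ \nabla\phi_j=\nabla w\ \text{ in }D\setminus Z_j,\qquad|\nabla\phi_j|+|\phi_j|/d\le C\lambda_j,\qquad|\phi_j|\le k_j.
\]
Since $t_j\lambda_j^p\le\|H\|_p^p$, the sequence $\{\phi_j\}$ is bounded in $\wo\cap L^\infty$.

\textbf{Step 2. Weights.} Fix $i\ge1$ and let $\pi_j=2^{-\eps|i-j|}$. Let $\pi$ be the function equal to $\pi_l$ on $S_l$, and write $\|\cdot\|_\pi$ for the norm of $L^p(D,\pi\,dx)$. Put
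\[
Y_j=t_j^{1/p}\lambda_j,\qquad U_j=t_j^{1/p^*}k_j,\qquad F_j=t_j^{1/m_0}\tilde f_0(t_j),
\]
\[
\mathcal Y^p=\sum_{j\ge0}\pi_jY_j^p,\qquad\mathcal U^p=\sum_{j\ge0}\pi_jU_j^p,\qquad\mathcal F^{p'}=\sum_{j\ge0}\pi_jF_j^{p'}.
\]
Note that $\mathcal Y<\infty$. We may assume $\mathcal F<\infty$, since otherwise \eqref{point} below is trivial. Define two functions on $D$ by
\[
P=\sum_{j=1}^{l+1}2^{\eps(l+1-j)}\lambda_j,\qquad Q=\sum_{j=1}^{l+1}2^{\eps(l+1-j)}k_j\qquad\text{on }S_l.
\]
Then $H\le P$ and $z\le Q$. On $S_l$ we have
\[
\pi_l^{\frac1p}t_l^{\frac1p}P\le C\sum_{j\le l+1}2^{(2\eps-\frac1p)(l-j)}\pi_j^{\frac1p}Y_j,\qquad
\pi_l^{\frac1p}t_l^{\frac1{p^*}}Q\le C\sum_{j\le l+1}2^{(2\eps-\frac1{p^*})(l-j)}\pi_j^{\frac1p}U_j.
\]
Also $|S_l|\le2t_l$, $\int_{S_l}b^p\le C't_l^{p/p^*}$ and $\int_{S_l}|f_0|\le2t_l^{1/p^*}F_l$. The convolution inequality in $\ell^p$ and H\"older's inequality give
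\begin{equation}\label{PQ}
\|P\|_\pi\le C\mathcal Y,\qquad\|bQ\|_\pi\le C'\mathcal U,\qquad\int_D\pi|f_0|Q\le C\mathcal F\mathcal U.
\end{equation}

We claim that
\begin{equation}\label{rev}
\mathcal Y\le C\|h\|_\pi.
\end{equation}
Indeed, $Y_j\le Ct_j^{1/p}\tilde h(t_j)=Ct_j^{-1/p'}\sup_{|O|=t_j}\int_Oh$. Let $L\ge1$ be an integer. Use $h\le\lambda_{j-L}$ outside $Z_{j-L}$, and H\"older's inequality on each $S_l\subset Z_{j-L}$. This gives
\[
Y_j\le C2^{-L/p}Y_{j-L}+C\sum_{l\ge\max\{0,j-L\}}2^{-(l-j)/p'}\|h\|_{L^p(S_l)}.
\]
Multiplying by $\pi_j^{1/p}$ and taking $\ell^p$ norms, we get $\mathcal Y\le C2^{-L/(2p)}\mathcal Y+C_L\|h\|_\pi$. A large $L$, independent of $\eps$, yields \eqref{rev}.

\textbf{Step 3. Two test functions.} Let $c_j$ be either $\pi_j$ or $\pi_j^{1/p}$, and let $c$ be the function equal to $c_l$ on $S_l$. The series
\[
\phi=\sum_{j\ge1}(c_{j-1}-c_j)\phi_j
\]
converges in $\wo\cap L^\infty$. On $S_l$ we have $\phi_j=w$ for $j>l$, so there $\phi=c_lw+\sum_{j=1}^l(c_{j-1}-c_j)\phi_j$, and likewise for the gradient. Since $|c_{j-1}-c_j|\le\eps c_j\le\eps2^{\eps(l-j)}c_l$ for $j\le l$,
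\begin{equation}\label{err}
|\nabla\phi-c\nabla w|+|\phi-cw|/d\le C\eps\,cP,\qquad|\phi|\le2cQ.
\end{equation}

Take first $c=\pi$, and use $\int_DA\cdot\nabla\phi=\int_Dg\phi$. By \eqref{err} and the hypotheses,
\[
\alpha'\|\nabla w\|_\pi^p\le\|bQ\|_\pi^p+C\eps\int_D\pi P\big(\beta'P^{p-1}+(bQ)^{p-1}\big)+2\int_D\pi\big(bP^{p-1}+|f_0|\big)Q.
\]
By \eqref{PQ} and Young's inequality,
\[
\|\nabla w\|_\pi^p\le C\eps\mathcal Y^p+C'(\mathcal U^p+\mathcal F^{p'}).
\]

Take next $c=\pi^{1/p}$, and apply \eqref{hardy} to $\phi$. By \eqref{err} and \eqref{PQ},
\[
\|w/d\|_\pi\le C_H\|\nabla w\|_\pi+C\eps\mathcal Y.
\]

Combining these two estimates with \eqref{rev}, we find $\mathcal Y^p\le C\eps\mathcal Y^p+C'(\mathcal U^p+\mathcal F^{p'})$. Fix $\eps$ so that $C\eps\le\frac12$. Since $\pi_i=1$, we obtain the pointwise estimate
\begin{equation}\label{point}
t_i\overline{|\nabla w|}(t_i)^p\le Y_i^p\le C'\sum_{j\ge0}2^{-\eps|i-j|}\big(U_j^p+F_j^{p'}\big)\qquad\forall\,i\ge1.
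\end{equation}

\textbf{Step 4. Conclusion.} Let $\nu=\frac1{p-1}(\frac1m-\frac1{m_0})$, so that
\[
\frac1{(p-1)m^*}=\frac1p+\nu,\qquad\frac1r=\frac1{p^*}+\nu,\qquad\frac1m=\frac1{m_0}+(p-1)\nu.
\]
Choose $\delta$ so that $|m-m_0|<\delta$ implies $1<m<N/p$ and $p|\nu|\le\eps/2$. Multiply \eqref{point} by $t_i^{p\nu}\le2^{\eps|i-j|/2}t_j^{p\nu}$ and take the $\ell^{q/p'}$ norm in $i$. The lemma follows from the facts recalled in Section \ref{back}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoC}]
By lower semicontinuity it is enough to estimate $u_n$ uniformly. Put $z=|u_n|$ and $b=C(|E|^{1/(p-1)}+|B|)\in M^N$. By Lemma \ref{lor}, $\|z\|_{r,(p-1)q}^{p-1}\le C[f]_{m,q}$.

\textbf{Case (ii).} Apply Lemma \ref{lip} with $D=\Omega$, $w=u_n$, $A=a(x,\nabla u_n)-V_n$ and $f_0=f$. By Young's inequality, its hypotheses hold with $\alpha'=\alpha/2$ and $\beta'=\beta$.

\textbf{Case (i).} Let $D\Subset\Omega$ be a ball. It satisfies \eqref{hardy} with a constant depending only on $N$ and $p$. Let $\xi=\xi_0^{p'}$, where $\xi_0\in C_c^\infty(D)$ and $0\le\xi_0\le1$, so that $\xi$ and $\xi^{p-1}$ are Lipschitz. Take
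\[
w=\xi u_n,\qquad A=\xi^{p-1}\big(a(x,\nabla u_n)-V_n\big).
\]
Then $\xi\nabla u_n=\nabla w-u_n\nabla\xi$ and $-\dive A=\xi^{p-1}g_n-\nabla\xi^{p-1}\cdot(a(x,\nabla u_n)-V_n)$. Hence the hypotheses of Lemma \ref{lip} hold with $\alpha',\beta'$ depending only on $p,\alpha,\beta$, with $b$ replaced by $C_\xi(1+b)$, and with
\[
f_0=|f|+C_\xi\big(|\nabla u_n|^{p-1}+(|E|+|B|)|u_n|^{p-1}\big).
\]
Since $m_0<p'$, we may reduce $\delta$ so that $m<p'$. Then $|\nabla u_n|^{p-1}$ is bounded in $L^{m,q}$, by the last part of Lemma \ref{lor}. Moreover $|E|+|B|\in M^{N/p}$, and $|u_n|^{p-1}$ is bounded in $L^{Nm/(N-pm),q}$. By H\"older's inequality in Lorentz spaces, $f_0$ is bounded in $L^{m,q}$. Lemma \ref{lip} now gives the result.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{teoB}]
Let $\rho=q/p'$. Replacing $g$ by $g+3$, we may assume $g>2$. For $n\ge1$ put
\[
d_n=2^{np}|\{g>2^n\}|,\qquad D_n=d_1+\dots+d_n,\qquad D_0=0.
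\]
For $s\le2^{-np}$ we have $D_n\le C\int_0^1\min\{g,2^n\}^p\le C(1+\int_s^1g^p)$. Hence $(D_n)$ is bounded if $\rho\le1$, and $(D_n/n)\in\ell^\rho$ if $\rho>1$.

\textbf{Step 1. Distributing the energy.} We shall use blocks indexed by $j$. Block $j$ has energy comparable to $e_j$, and spends an amount $d_{jn}\ge0$ of it at the gradient level $2^n$, for $n\ge j$. We need
\begin{equation}\label{plan}
(e_j)\in\ell^\rho\text{ positive and nonincreasing},\qquad\sum_{n\ge j}d_{jn}\le e_j,\qquad\sum_{j\le n}d_{jn}=d_n.
\end{equation}
If $\rho\le1$, we use the single block $j=1$, with $e_1=\sup_nD_n$ and $d_{1n}=d_n$.

If $\rho>1$, let $e_j=\sup_{n\ge j}D_n/n$. This sequence is bounded. For $\rho<\infty$, the monotonicity of $D_n$ gives $e_j^\rho\le C\sum_{k\ge j}D_k^\rho k^{-\rho-1}$, and so $\sum e_j^\rho\le C\sum(D_k/k)^\rho<\infty$. Let $d_{jn}$ be the length of
\[
[D_{n-1},D_n]\cap[e_1+\dots+e_{j-1},\,e_1+\dots+e_j].
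\]
Since $e_1+\dots+e_n\ge ne_n\ge D_n$, we have $d_{jn}=0$ for $j>n$, and \eqref{plan} holds.

\textbf{Step 2. The blocks.} For each $j$ and each $n\ge j$, take $\lceil2^{(n-j)(N-p)}d_{jn}/e_j\rceil$ copies of the radius $\tau=c_12^{j-n}$. For fixed $j$, \eqref{plan} gives
\[
\sum\tau^{N-p}\le c_1^{N-p}\Big(1+\sum_{n\ge j}2^{(j-n)(N-p)}\Big)\le c_0
\]
if $c_1=c_1(N,p)$ is small. Let $\Sigma_j$ and $U^{j}$ be given by Lemma \ref{block} for this family.

The scales $l_j=(2^{-jp}e_j)^{1/N}$ decrease at least geometrically. So we can choose disjoint closed balls $\overline{\ball}_{2l_j}(y_j)$ that converge to a point $y_\infty$, if there are infinitely many. Let $\Omega$ be a large open ball containing all of these, with the sets $y_j+l_j\Sigma_j$ and the point $y_\infty$ removed. It is open. It is also connected, because the removed balls are disjoint and accumulate only at a countable set. Put
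\[
u_j(x)=2^jl_j\,U^{j}\Big(\frac{x-y_j}{l_j}\Big),\qquad f_j=-\Delta_pu_j\ \text{ in }\Omega,\qquad u=\sum_ju_j,\qquad f=\sum_jf_j.
\]

\textbf{Step 3. The datum and the equation.} The function $f_j$ is supported in $\overline{\ball}_{2l_j}(y_j)$, and $|f_j|\le CM_j$, where
\[
M_j=2^{j(p-1)}/l_j=e_j^{1/p'}l_j^{-N/m_0}.
\]
So $f$ is bounded if $\rho\le1$. Otherwise let $v_j=\sum_{k\ge j}|\ball_{2l_k}|\le Cl_j^N$. Since $M_j$ increases with $j$, we have $\overline f\le CM_j$ on $(v_{j+1},v_j)$. Therefore $\|f\|_{m_0,q}\le C\|(e_j^{1/p'})\|_{\ell^q}<\infty$.

Each $u_j\in\wo(\Omega)$ is a weak solution with datum $f_j$, so $\|\nabla T_ku_j\|_p^p\le k\|f_j\|_1$. The supports are disjoint, and thus $T_k(u)\in\wo(\Omega)$. Testing the equation of $u_j$ with $T_k(u-\phi)$ and summing over $j$ gives \eqref{entropy}, with equality. The entropy solution is unique by \cite{B6}.

\textbf{Step 4. The gradient.} By Lemma \ref{block}, $|\nabla u_j|\ge c2^n$ on a set of measure at least
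\[
c\,l_j^N\,2^{(j-n)N}\,2^{(n-j)(N-p)}\,\frac{d_{jn}}{e_j}=c\,2^{-np}d_{jn}.
\]
Summing over $j\le n$, we get $|\{|\nabla u|\ge c2^n\}|\ge c\,|\{g>2^n\}|$ for all $n\ge1$. Dilate $\Omega$ and multiply $u$ by a constant, so that $|\{|\nabla u|\ge2^{n+1}\}|\ge|\{g>2^n\}|$. Since $g>2$, it follows that $|\{|\nabla u|>t\}|\ge|\{g>t\}|$ for all $t\ge0$. This is the desired inequality.

It remains to prove the last two assertions. For $q<p'$, take $g\in L^p\setminus L^{p,(p-1)q}$. For $q>p'$, take
\[
g^p=\sum_{k\ge1}\frac k{s_k}\mathbf 1_{(0,s_k)},\qquad s_k=\exp(-2^k).
\]
Then $\int_s^1g^p\le C(\log\log(e^e/s))^2$, so $g\in G^{p,\rho}$ for every $\rho>1$. But $sg(s)^p\ge k/2$ at $s=s_k/2$, so $g\notin M^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Conditions \eqref{hE} and \eqref{hB} follow from \eqref{hardy0}. Write $E=-c_Ex/|x|^p$ and $B=-c_Bx/|x|^2$. Let $\lambda=N/r=\frac{N-p}{p\sigma}$ and $t=\log(1/|x|)$. Consider $u=|x|^{-\lambda}y(t)$, with $y>0$ and $\lambda y+y'>0$. A direct computation shows that $u$ solves the equation away from the origin, with
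\[
f=|x|^{-N/m}\Big(\frac N{m'}\Gamma-\Gamma'-c_B(\lambda y+y')^{p-1}\Big),\qquad\Gamma=\alpha(\lambda y+y')^{p-1}-c_Ey^{p-1}.
\]
If $y$ is constant and $m>1$, the bracket equals $(\lambda y)^{p-1}\frac N{m'}(\alpha-\sigma^{p-1}\kappa_E-\frac\sigma\theta\kappa_B)=0$. If $y$ is constant and $m=1$, then $c_B=0$ and $\Gamma=0$.

Fix $\varphi\in C_c^\infty(1,4)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[2,3]$. Given $\Lambda\ge0$, take $y(t)=\exp(\Lambda\varphi(t/L))$ with $L$ large. The bracket is then $O(L^{-1})$, and it is $O(L^{-2})$ if $m=1$, with constants depending on $\Lambda$.

Now modify $u$ near the boundary and near the origin. In $\frac12<|x|<1$, replace it by a fixed smooth profile with negative derivative that vanishes at $|x|=1$. In $|x|<\tau:=e^{-5L}$, replace it by $\tau^{-\lambda}U(|x|/\tau)$, where $U$ is a fixed nonincreasing profile that is constant near $0$. Choose both profiles so that the radial derivative is continuous and the $(p-1)$-th power of its modulus is Lipschitz. We obtain a radially nonincreasing Lipschitz weak solution. Its datum satisfies $|f|\le C$ in the outer region, and $|f|\le C\tau^{p-N/m}|x|^{-p}$ in the inner one.

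For $L\ge L(\Lambda)$ it follows that
\[
s^{1/m}\tilde f(s)\le C\min\{1,(s/\tau^N)^{1/m-p/N}\},
\]
with $C$ independent of $\Lambda$ and $L$. Hence $[f]_{m,q}\le CL^{1/q}$. On the other hand, $u=e^\Lambda|x|^{-N/r}$ for $2L\le t\le3L$, so $\|u\|_{r,(p-1)q}^{p-1}\ge c\,e^{(p-1)\Lambda}L^{1/q}$. Since $\Lambda$ is arbitrary, \eqref{estu} fails.
\end{proof}

\begin{rem}
At $m=1$ the requirement $B=0$ cannot be replaced by the smallness of $\kappa_B$. Take the example above for an exponent $m_1>1$, with $E=0$ and $\kappa_B=\alpha\theta/\sigma$. This constant tends to $0$ as $m_1\to1$. Let $\Lambda=0$, and subtract $1$ from $u$ instead of modifying it near the boundary. The datum is then supported in $\overline\ball_\tau$ and bounded by $C\tau^{-N/m_1}$. So $[f]_{1,q}\to0$ as $\tau\to0$, while the solutions converge to $|x|^{-\lambda}-1\ne0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} K. Adimurthi, N. C. Phuc, \emph{Global Lorentz and Lorentz--Morrey estimates below the natural exponent for quasilinear equations}, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1412.4833.

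\bibitem{AFT} A. Alvino, V. Ferone, G. Trombetti, \emph{Estimates for the gradient of solutions of nonlinear elliptic equations with $L^1$ data}, Ann. Mat. Pura Appl. 178 (2000).

\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 22 (1995), 241--273.

\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{B09} L. Boccardo, \emph{Some developments on Dirichlet problems with discontinuous coefficients}, Boll. Unione Mat. Ital. 2 (2009), 285--297.

\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BO} L. Boccardo, L. Orsina, \emph{Very singular solutions for linear Dirichlet problems with singular convection terms}, Nonlinear Anal. 194 (2020).

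\bibitem{Bu} S. Buccheri, \emph{Gradient estimates for nonlinear elliptic equations with first order terms}, Manuscripta Math. 165 (2021), 191--225; arXiv:1901.02673.

\bibitem{CM} D. Cioranescu, F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol. II, Pitman, 1982.

\bibitem{DP} T. Del Vecchio, M. R. Posteraro, \emph{An existence result for nonlinear and noncoercive problems}, Nonlinear Anal. 31 (1998).

\bibitem{FGMZ} F. Farroni, L. Greco, G. Moscariello, G. Zecca, \emph{Noncoercive quasilinear elliptic operators with singular lower order terms}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{FK} A. Fiorenza, G. E. Karadzhov, \emph{Grand and small Lebesgue spaces and their analogs}, Z. Anal. Anwendungen 23 (2004).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

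\bibitem{KK} T. Kilpel\"ainen, P. Koskela, \emph{Global integrability of the gradients of solutions to partial differential equations}, Nonlinear Anal. 23 (1994).

\bibitem{KZ} P. Koskela, X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{KS} V. F. Kovalenko, Yu. A. Semenov, \emph{$C_0$-semigroups in $L^p(\R^d)$ and $C_\infty(\R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$}, Theory Probab. Appl. 35 (1990).

\bibitem{LL} J. Leray, J.-L. Lions, \emph{Quelques r\'esultats de Vi\v{s}ik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder}, Bull. Soc. Math. France 93 (1965).

\bibitem{L88} J. L. Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc. 308 (1988).

\bibitem{L93} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993).

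\bibitem{Min} G. Mingione, \emph{Gradient estimates below the duality exponent}, Math. Ann. 346 (2010).

\bibitem{Ph} N. C. Phuc, \emph{Global integral gradient bounds for quasilinear equations below or near the natural exponent}, Ark. Mat. 52 (2014).

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).

\end{thebibliography}

\end{document}
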